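# Sharp Bounds on the Bipartisan Set of Large Tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bipartisan set is the support of the optimal strategy in the zero-sum game defined by a tournament. It contains about half of the $n$ alternatives of a uniform random tournament, but the proof of this fact needs a symmetry that disappears once some alternatives are stronger than others. We study its size without that symmetry. When edges are oriented independently with arbitrary probabilities in $[p,1-p]$, we show that the bipartisan set excludes a constant fraction of the alternatives, whereas the top cycle and the uncovered set exclude none. Our main result is that in the Condorcet random model with a fixed upset probability $0<p<1/2$, the bipartisan set has
$$(1+o(1))\,\frac{p(1-p)}{(1-2p)^2}\,(\ln n)^2$$
alternatives with high probability. In the gap model, and in the Bradley–Terry model with evenly spaced strengths, its size is $n^{2/3+o(1)}$.

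## 1 Introduction

A tournament records who beats whom in a round-robin competition or in pairwise majority votes, and a tournament solution picks the winners. A solution is useful only if it actually discards alternatives. The classical solutions fare badly in this respect. In a large uniform random tournament, the top cycle, the uncovered set, the Banks set and the minimal covering set all keep everything (Fey 2008; Scott and Fey 2012).

The *bipartisan set* of Laffond, Laslier and Le Breton (1993) is an exception. It keeps half of the alternatives on average (Fisher and Reeves 1995; Fisher and Ryan 1995). No stable tournament solution keeps fewer (Brandt et al. 2018), and it is the only stable solution attaining this bound (Brandt 2026). These statements concern the uniform distribution, under which all alternatives are equally strong.

Saile and Suksompong (2020) allowed every edge to have its own probability in $[p,1-p]$. They proved that the top cycle and the uncovered set still keep everything, even for rather small $p$, and asked how the bipartisan set behaves in this model. The argument for the uniform model does not help here. It reverses all edges at one alternative, an operation that does not preserve a biased distribution. To our knowledge, the order of magnitude was unknown even in the Condorcet random model, where the stronger alternative wins each comparison with probability $1-p$.

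We answer their question for every fixed $p$. In Section 3 we show that the bipartisan set rules out a constant fraction of the alternatives, whatever the edge probabilities are. In Section 4 we determine its size in the Condorcet random model, including the leading constant. Any fixed bias reduces the size from $n/2$ to order $(\ln n)^2$, although the uncovered set still contains all $n$ alternatives. In Section 5 we consider models in which close rivals are almost evenly matched, and find a polynomial size in between.

### 1.1 Related Work

Łuczak, Ruciński and Gruszka (1996) studied the top cycle in the Condorcet random model. Manurangsi and Suksompong (2022) studied kings and knockout winners in both that model and the general one. Brandt and Seedig (2016) observed experimentally that tournament solutions are much smaller under realistic distributions than under the uniform one.

Brandl (2017) extended the uniform result to skew-symmetric games with sign-symmetric distributions. Cosson and Massoulié (2026) and Zhou (2026) treat matrix games with identically distributed entries and no hierarchy. Like Zhou, we condition on a candidate support and separate large weights from small ones.

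The bipartisan set also describes which species coexist in a competitive network (Allesina and Levine 2011). The closest prediction we know is a nonrigorous mean-field analysis by Poley, Baron and Galla (2022). They treat ecosystems with a hierarchy weak enough that a constant fraction of the species survives. The heuristic in Section 4 is of the same kind.

Our proofs adapt several known ideas:

- counting equilibria with a determinant, as in Berg (1999);
- the interpolation method of Guerra and Toninelli (2002);
- the swapping injection of Keller and Klein (2019);
- sparse sampling of strategies (Althöfer 1994);
- compressible vectors and random rounding (Rudelson and Vershynin 2008; Livshyts 2021).

## 2 Preliminaries

Let $T$ be a tournament on $[n]=\{1,\dots,n\}$. Its matrix $G$ has $G_{uv}=1$ if $u$ dominates $v$, $G_{uv}=-1$ if $v$ dominates $u$, and $G_{uu}=0$. There is a unique probability vector $x$ with $Gx\le0$ (Laffond et al. 1993), called the *maximal lottery*. Its support is the bipartisan set $BP(T)$. Since $x^\top Gx=0$, we have $(Gx)_v=0$ for all $v\in BP(T)$.

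We use two models with a fixed parameter $p>0$. In both, edges are oriented independently.

- *General model*, $p\le1/2$: alternative $u$ dominates $v$ with probability $p_{uv}\in[p,1-p]$.
- *Condorcet random model*, $p<1/2$: the special case $p_{uv}=1-p$ for all $u<v$.

Put
$$L=\ln n,\qquad \delta=1-2p,\qquad V=4p(1-p).$$
Off-diagonal entries of $G$ have variance at least $V$, with equality in the Condorcet random model.

"With high probability" means with probability tending to 1, and $n$ is always large. The positive constants $c,C$ depend only on $p$ unless stated otherwise, and may change between lines. In a chain $a\gg b\gg\cdots$, each constant is small enough in terms of $p$ and all constants to its left. We write $\|\cdot\|$ for the Euclidean norm and $x(U)=\sum_{u\in U}x_u$.

**Lemma 1.** *Let $x^{-v}$ be the maximal lottery of $T-v$, extended by zero. Then $v\in BP(T)$ if and only if $(Gx^{-v})_v>0$.*

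*Proof.* By uniqueness, both $v\notin BP(T)$ and $(Gx^{-v})_v\le0$ are equivalent to $x=x^{-v}$. ∎

The next lemma is Hoeffding's inequality.

**Lemma 2 (Sampling).** *Let $z\ge0$ with $\|z\|_1\le1$. Let $\hat z$ be the average of $m$ independent vectors, each equal to the $u$th unit vector with probability $z_u$ and zero with the remaining probability. For each $g\in[-2,2]^n$, we have $|\langle g,\hat z-z\rangle|\le C\sqrt{L/m}$ except with probability $n^{-5}$.*

**Lemma 3** (Guionnet and Zeitouni 2000, Theorem 1.1). *In the general model, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of the Hermitian matrix $\mathrm iG/\sqrt n$. Fix $\varepsilon>0$ and a difference $f$ of two convex Lipschitz functions. Then $\sum_j f(\lambda_j)$ is within $\varepsilon n$ of its mean except with probability $e^{-c'n^2}$, where $c'=c'(f,\varepsilon)>0$.*

This applies to $\ln(\kappa^2+t^2)$ and $\kappa^2/(\kappa^2+t^2)$, whose second derivatives are integrable.

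We end with a smoothing kernel. Given $\eta,K>0$, let $\varphi$ be the density of $N(0,\eta^2)$, let $\nu(t)=\frac K4\operatorname{sech}^2(Kt/2)$ be the logistic density, and let $k=\varphi*\nu$. Differentiating $\nu$ and applying Jensen's inequality give
$$|k'|\le Kk,\qquad |k''|\le CK^2k,\qquad |k'''|\le CK^3k,\qquad \varphi\le e^{2/(K\eta)^2}k. \tag{1}$$

## 3 General Model

In this section we show that the bipartisan set is discriminating for every choice of edge probabilities.

**Theorem 1.** *For every $p\in(0,1/2]$ there is $c>0$ such that, in the general model, $|BP(T)|\le(1-c)n$ with probability at least $1-e^{-cn}$.*

The idea is that a nonnegative kernel vector of $G$ is not much more likely than each of its many perturbations with a few negative entries. We first record two facts about the kernel, which are proved in the appendix. Write $\hat G=G/\sqrt n$.

**Lemma 4.** *There is $c_0>0$ such that, for each fixed $\kappa>0$, the following hold with probability at least $1-e^{-c_0n}$.*

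*(a) Every $x$ with $Gx=0$ and $\|x\|^2=n$ is* spread*: it retains norm at least $c_0\sqrt n$ after any $c_0n$ coordinates are deleted.*

*(b) $\sum_j\kappa^2/(\kappa^2+\lambda_j^2)\le C\kappa n$.*

*Proof of Theorem 1.* The submatrix of $G$ indexed by $BP(T)$ has a positive kernel vector. By a union bound over sets of size at least $(1-c)n$, it suffices to prove that $G$ itself has a nonzero nonnegative kernel vector with exponentially small probability.

Choose $1\gg\beta\gg\varepsilon\gg\rho,1/\Lambda\gg\eta\gg1/K$. Let $\chi$ be the density of $N(0,\Lambda^2I)$, and define
$$Z=\int\prod_v\varphi((\hat Gy)_v)\,\chi(y)\,dy=(2\pi\eta^2)^{-n/2}\det\!\left(I+\tfrac{\Lambda^2}{\eta^2}\hat G^\top\hat G\right)^{-1/2}.$$
Let $\bar Z=\exp(\mathbb E\ln Z)$. We always have $|\ln Z|=O_{\eta,\Lambda}(n)$. Hence Lemma 3 gives $\mathbb EZ\le e^{2\varepsilon n}\bar Z$, and also $Z\ge e^{-\varepsilon n}\bar Z$ outside an exponentially unlikely event.

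Let $\mathcal E$ be the event that this last inequality holds, Lemma 4 holds with $\kappa=\eta/\Lambda$, and $Gx=0$ for some $x\ge0$ with $\|x\|^2=n$. It remains to bound $\Pr[\mathcal E]$.

*Passing to an integral.* The integrand of $Z$, divided by $Z$, is the density of a centered Gaussian vector $\zeta$. On $\mathcal E$, Lemma 4(b) gives $\mathbb E\|\zeta\|^2\le C\Lambda\eta n$, so $\|\zeta\|\le\rho\sqrt n$ with probability at least $1/2$. Moving from such a $\zeta$ to $x+\zeta$ multiplies the integrand by at least $e^{-2n/\Lambda^2}$.

Let $\mathcal Y$ be the set of vectors within distance $\rho\sqrt n$ of a nonnegative spread vector of norm $\sqrt n$. Partition it into sets $\mathcal Y_{\mathcal H}$ according to $\mathcal H=\{v:|y_v|>n^{0.1}\}$. Then $|\mathcal H|\le4n^{0.8}$, so there are $e^{o(n)}$ parts. Write $\mathcal L=[n]\setminus\mathcal H$. Taking expectations and using (1),
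$$\Pr[\mathcal E]\,\bar Z\le e^{C\varepsilon n}\sum_{\mathcal H}\int_{\mathcal Y_{\mathcal H}}f_{\mathcal H}(y)\chi(y)\,dy,\qquad f_{\mathcal H}(y)=\mathbb E\prod_{v\in\mathcal L}k((\hat Gy)_v). \tag{2}$$

On the other hand,
$$\int_{\mathbb R^n}f_{\mathcal H}(y)\chi(y)\,dy\le e^{3\varepsilon n}\bar Z. \tag{3}$$
Indeed, replacing $k$ by $\varphi$ can only increase the integral, because a centered Gaussian density is largest at zero. Restoring each row of $\mathcal H$ then changes the determinant formula by a bounded factor.

*Gaussian replacement.* Suppose $|y_v|\le2n^{0.1}$ on $\mathcal L$. Replace the entries of $G$ inside $\mathcal L$, one pair at a time, by Gaussians with the same means and variances. By Taylor's formula and (1), each replacement multiplies $f_{\mathcal H}(y)$ by $1+O(K^3n^{-1.2})$. The resulting function $\tilde f$ therefore equals $e^{o(n)}f_{\mathcal H}$.

Split off from each of these Gaussians an independent centered part of variance $V$. Let $\Gamma$ be what remains of the rows of $\hat G$ indexed by $\mathcal L$. Then $\tilde f(y)=\mathbb E\,P_y(\Gamma y+\xi)$, where $\xi$ has independent coordinates of density $\nu$, and $P_y$ is the centered Gaussian density with covariance
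$$aI-\tfrac Vn\,y_{\mathcal L}y_{\mathcal L}^\top,\qquad a=\eta^2+\tfrac Vn\|y_{\mathcal L}\|^2.$$
Put $b=\Gamma y_{\mathcal H}+\xi$. Since $\Gamma$ is skew-symmetric on $\mathcal L$,
$$-2\ln P_y(\Gamma y+\xi)=\text{const}+(|\mathcal L|-1)\ln a+\frac1a\left(\|\Gamma y+\xi\|^2+\frac{V\langle b,y_{\mathcal L}\rangle^2}{n\eta^2}\right). \tag{4}$$

Outcomes with $\|\Gamma\|_F^2>3n$ or $\|\xi\|_1>\eta n$ contribute at most $e^{-2n}\bar Z$ to $\tilde f$, because $K$ is large. For all other outcomes and $y\in\mathcal Y_{\mathcal H}$, we have $\|b\|\le\|y_{\mathcal H}\|_1+\eta n\le2\eta n$. Spreadness gives $a\ge c$.

*Perturbing $y$.* Let $z$ vanish on $\mathcal H$. On $\mathcal L$, let its coordinates independently equal $5$ or $-5$ with probability $\beta/2$ each, and $0$ otherwise.

Fix $y\in\mathcal Y_{\mathcal H}$. At least $3n/4$ of its coordinates are at most $4$, and at most $\rho^2n$ are at most $-1$. So with high probability:

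- $\|y\|^2\le\|y+z\|^2\le\|y\|^2+50\beta n$;
- $y+z$ has between $\beta n/4$ and $2\beta n$ coordinates that are at most $-1$.

Let $\mathcal Y'$ be the set of vectors with the second property whose coordinates on $\mathcal L$ have modulus at most $2n^{0.1}$.

Replacing $y$ by $y+z$ adds two terms to the bracket in (4). One is linear in $z$, so it is nonpositive with probability at least $1/2$. The other is a nonnegative quadratic term of mean at most $C\beta n$. Thus, with probability at least $1/3$, the right side of (4) grows by at most $C\beta n$ and $y+z\in\mathcal Y'$. It follows that
$$\tilde f(y)\chi(y)\le e^{C\beta n}\,\mathbb E_z\!\left[\mathbf 1_{\mathcal Y'}(y+z)\,\tilde f(y+z)\chi(y+z)\right]+e^{-2n}\bar Z\chi(y).$$

Now fix $y'\in\mathcal Y'$. For $y'-z$ to lie in $\mathcal Y$, the vector $z$ must be nonzero on at least $\beta n/8$ of the at most $2\beta n$ coordinates where $y'\le-1$. This has probability at most $4^{\beta n}\beta^{\beta n/8}$. Integrating the last display and using (2) and (3), we obtain
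$$\Pr[\mathcal E]\le e^{C\beta n}\beta^{\beta n/8}+e^{-n},$$
which is exponentially small for small $\beta$. ∎

## 4 Condorcet Random Model

We now turn to our main result.

**Theorem 2.** *Fix $p\in(0,1/2)$. In the Condorcet random model,*
$$\frac{|BP(T)|}{(\ln n)^2}\longrightarrow\frac{p(1-p)}{(1-2p)^2}\quad\text{in probability.}$$

We begin with an informal overview. Suppose that $|BP(T)|=s$, and consider a newcomer inserted somewhere in the linear order. The mean-field prediction is that if its payoff against the maximal lottery is $t>0$, then it enters with weight $t/R$, where $R=\sqrt{Vs}$.

Let $\psi$ be the expected positive part of the newcomer's payoff. Moving the newcomer past a member of weight $t/R$ lowers its mean payoff by $2\delta t/R$. On average, this lowers $\ln\psi$ by $2\delta/R$. Over the whole order, $\ln\psi$ must fall from about $0$ to about $-\ln n$. Hence $2\delta s/R\approx L$, that is,
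$$s\approx s^*:=\frac{VL^2}{4\delta^2}.$$
To prove this, we bound the probability of each value of $s$ by an integral in which the prediction holds exactly.

For $z\in\mathbb R^n$ and $j\in[n+1]$, let $Y_j(z)=\sum_ug_uz_u$. Here the $g_u$ are independent signs, independent of $T$, with mean $-\delta$ for $u<j$ and mean $\delta$ for $u\ge j$. This is the payoff of a newcomer placed just before $j$. Probabilities involving $Y_j$ are taken with $T$ fixed. Let $r_j=\Pr[Y_j(x)>0]$, and note that
$$r_1\ge\delta,\qquad p\,r_j\le r_{j+1}\le r_j.$$

We need five lemmas, whose proofs are in the appendix. The first two say that the upper tail of $Y_j$ decays at a rate of order $L$, and that large weights are rare where $r_j$ is small.

**Lemma 5.** *Let $\|z\|_1\le2$ and $\ell\ge C$. If $\Pr[Y_j(z)>t]\le e^{-\ell}$, then for all $h\ge0$,*
$$\Pr[Y_j(z)>t+h]\le2e^{-c\ell h}\Pr[Y_j(z)>t].$$

**Lemma 6.** *Fix $\gamma,\theta,\beta\in(0,1)$, and let $N=\max(|BP(T)|,L^2)$. With high probability, the following hold.*

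*(a) For all $j$, all $y$ with $\|y-x\|_1\le c$, all $t\le c$ and all $h\ge0$,*
$$\Pr[Y_j(y)>t-h]\le Ce^{CLh}\left(\Pr[Y_j(y)>t]+n^{-2}\right).$$

*(b) $r_{n+1}\le n^{-1+\gamma}$.*

*(c) At most $\beta L$ alternatives $v$ satisfy both $x_v>\theta/L$ and $r_v\le n^{-\gamma}$.*

*(d) For all $j$, we have $\mathbb E\exp(-|Y_j(x)|\sqrt N/\eta_0)\le\beta(r_j+1/n)$, where $\eta_0>0$ depends only on $p$ and $\beta$.*

The next two lemmas produce the value of $R$.

**Lemma 7.** *For every $\varepsilon>0$ there is $\kappa>0$ such that, with high probability, every principal submatrix $G'$ of $G$ of order $m\ge\varepsilon L^2$ satisfies*
$$\det(G'^\top G'+\kappa mI)^{1/2}\le(Vm/e)^{m/2}e^{\varepsilon m}.$$

**Lemma 8.** *Let $G$ come from the Condorcet random model of any order. Let $b_v$ be independent random variables, independent of $G$. If $K\ge1$, $K\|y\|_\infty\le1$ and $R\ge0$, then*
$$\mathbb E\prod_vk(b_v+(Gy)_v)\le e^{\frac{R^2}{2V}+CK^3\|y\|_\infty(\|y\|_1^2+\|y\|_1)}\prod_v\mathbb E\,k(b_v+(Gy)_v-Ry_v).$$

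The last lemma says that a slowly varying product of densities has nearly unit mass, even if the densities depend on the point of integration.

**Lemma 9.** *Fix $K'$, and let $1\le R\le\sqrt N$ and $m\le N$. Let $\mathcal Y\subseteq\mathbb R^m$ consist of vectors with $\|y\|_1\le2\sqrt N$. To each $y\in\mathcal Y$ attach, measurably, probability densities $h_1^y,\dots,h_m^y$ whose logarithms are $K'$-Lipschitz. Suppose that for all but $K'\sqrt N$ indices $v$, the function $\ln(h_{v+1}^y/h_v^y)$ varies by at most $K'N^{0.1}|y_v|$ on $[-N^{0.1},N^{0.1}]$. Then*
$$\int_{\mathcal Y}\prod_vR\,h_v^y(Ry_v)\,dy\le e^{O(N^{0.95})}.$$

*Proof of Theorem 2.* Fix a small $\sigma>0$ and choose
$$\sigma\gg\gamma,1/A\gg\omega\gg\varepsilon\gg\eta_2\gg\eta_1\gg\eta\gg1/K\gg\theta.$$
Let $s$ be an integer with $|s-s^*|>\sigma L^2$, and put $N=\max(s,L^2)$.

The law of $Y_j(x)$ depends only on the newcomer's place among the members of $BP(T)$. We may therefore relabel these members $1,\dots,s$ in order. Call a tournament $H$ on $[s]$ *typical* if its maximal lottery $x$ has full support and satisfies Lemmas 6 and 7, for the finitely many parameter choices used below. We also write $H$ for its matrix.

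Let $P_s$ be the probability that $BP(T)$ has size $s$ and induces a typical tournament. We show that $P_s\le e^{-c'N}$, with $c'>0$ independent of $s$. Summing over $s$ then proves the theorem.

Put $X=\sqrt N\,x$. Call $v$ *heavy* if $X_v>\theta$ and *light* otherwise. Let $\mathcal H$ and $\mathcal L$ be the corresponding sets, so that $|\mathcal H|\le\sqrt N/\theta$. Set
$$s'=|\mathcal L|,\qquad s_0=\max(s',\varepsilon N),\qquad R=\sqrt{Vs_0}\le\sqrt N.$$

*Step 1: Summing over positions.* The probability $\Pr[H]$ that a set $B=\{i_1<\dots<i_s\}$ induces $H$ does not depend on $B$. Given this event, $BP(T)=B$ requires every other alternative to have nonpositive payoff against $x$. These events are independent. For an alternative in the gap just before $i_v$, the probability is $1-r_v$.

The set $B$ is determined by its $s$ gap lengths. Inserting a factor $1-1/n$ for every alternative in a gap costs at most a factor 4 in total. Summing geometric series gives
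$$P_s\le16\sum_{H\text{ typical}}\Pr[H]\prod_{v=1}^s\frac1{r_v+1/n}.$$

The heavy factors contribute at most $e^{\varepsilon N}$. If $N\ge L^2/(\theta\varepsilon)^2$, this follows from $|\mathcal H|L\le\varepsilon N$. Otherwise, heavy vertices have $x_v>\theta'/L$, where $\theta'=\theta^2\varepsilon$. By Lemma 6(c), at most $\varepsilon L/2$ of them have $r_v\le n^{-\varepsilon\theta'/2}$, and each of these contributes at most $n$. The rest number at most $L/\theta'$, and each contributes at most $n^{\varepsilon\theta'/2}$. Thus
$$P_s\le e^{2\varepsilon N}\sum_{H\text{ typical}}\Pr[H]\prod_{v\in\mathcal L}\frac1{r_v+1/n}. \tag{5}$$

*Step 2: Replacing the lottery by an integral.* Fix a typical $H$, and let $H_{\mathcal L}$ be its light block. Let $\zeta\in\mathbb R^{\mathcal L}$ be a centered Gaussian vector with inverse covariance $H_{\mathcal L}^\top H_{\mathcal L}/\eta^2+(N/\eta_1^2)I$. Its density is at most $D\prod_v\varphi((H_{\mathcal L}\zeta)_v)$, where
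$$D=\det\!\left(H_{\mathcal L}^\top H_{\mathcal L}+(\eta/\eta_1)^2NI\right)^{1/2}\le e^{C\varepsilon N}R^{s'}e^{-R^2/(2V)}. \tag{6}$$
For $s'\ge\varepsilon N$, the inequality is Lemma 7. For $s'<\varepsilon N$, it follows from Hadamard's bound $D\le(2\varepsilon N)^{s'/2}$.

Obtain $y$ from $X$ by adding $\zeta$ to the light coordinates and rounding the heavy ones to multiples of $N^{-2}$. Let $\xi$ have density $k$, and define
$$Z_v=Y_v(y)+\xi,\qquad w(t)=\min(1,e^{t/\eta_2}),\qquad\Phi_v=\mathbb E\,w(Z_v),\qquad q_v=\frac{\rho_vw}{\Phi_v+1/n},$$
where $\rho_v$ is the density of $Z_v$. These objects depend only on $y$, and $\int q_v\le1$.

Let $\xi'$ be an independent exponential variable of mean $\eta_2$, so that $w(t)=\Pr[t+\xi'>0]$. Using the same signs in $Y_v(X)$ and $Y_v(y)$, put
$$e_v=\frac{\Pr\left[\,|Y_v(X)|\le|Z_v-Y_v(X)|+\xi'\,\right]}{r_v+1/n}.$$
Both $|\Phi_v-r_v|$ and $\Pr[-\xi'<Z_v\le0]$ are at most the numerator. Considering the cases $e_v\le1/2$ and $e_v>1/2$ separately gives
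$$|\Phi_v-r_v|\le e_v(r_v+1/n),\qquad\int_{-\infty}^0q_v\le2e_v. \tag{7}$$

For fixed signs $g$, the variable $\langle g,\zeta\rangle$ is Gaussian with variance at most $\eta_1^2$. So $|Z_v-Y_v(X)|+\xi'$ exceeds $t$ with probability at most $Ce^{-t/(2\eta_2)}$, conditionally on $g$. Lemma 6(d) now gives $\mathbb E_\zeta e_v\le\varepsilon/10$.

Consequently, with probability at least $1/2$, the vector $y$ satisfies
$$\|y-X\|_1\le11\eta_1\sqrt N,\qquad\max_{v\in\mathcal L}|y_v|\le2\theta,\qquad\sum_{v\in\mathcal L}e_v\le\varepsilon N. \tag{8}$$
We then say that $y$ is *close to* $H$. For such $y$, we have $\prod_{v\in\mathcal L}w(Ry_v)\ge e^{-\varepsilon N}$. Also, since $HX=0$, we have $|(Hy)_v-(H_{\mathcal L}\zeta)_v|\le1/N$ for light $v$. Combining these facts with (1), (6) and (7),
$$\prod_{v\in\mathcal L}\frac1{r_v+1/n}\le e^{C\varepsilon N}e^{-R^2/(2V)}\int_{y\text{ close to }H}\ \prod_{v\in\mathcal L}\frac{R\,k((Hy)_v)\,w(Ry_v)}{\Phi_v+1/n}\,dy_{\mathcal L}. \tag{9}$$

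*Step 3: Decoupling the rows.* There are $e^{o(N)}$ choices of $\mathcal H$ and its rounded coordinates. Fix one, and let $\mathcal Y$ be the set of vectors close to some typical $H$ consistent with this choice. Enlarge the domain in (9) to $\mathcal Y$, and then average over all $H$.

Apply Lemma 8 to the light block, with $b_v=\sum_{u\in\mathcal H}H_{vu}y_u$. Its error exponent is $O(K^3\theta N)\le\varepsilon N$, and its factor $e^{R^2/(2V)}$ cancels the one in (9). The sum $(Hy)_v$ has the law of $Y_v(y)$ with the $v$th term deleted, so
$$\mathbb E\,k((Hy)_v-Ry_v)\le e^{K|y_v|}\rho_v(Ry_v).$$
Writing $t_v=Ry_v$, we conclude from (5) that
$$P_s\le e^{C\varepsilon N}\max\int_{\mathcal Y}\prod_{v\in\mathcal L}R\,q_v(t_v)\,dy_{\mathcal L}, \tag{10}$$
where the maximum is over the heavy data.

For each $y\in\mathcal Y$, fix the first typical $H$ to which it is close, and with it $X$, $r_v$ and $e_v$. We will find functions $F_v$ such that the normalized functions $q_ve^{\omega F_v}$ satisfy the hypotheses of Lemma 9, and
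$$\omega\sum_{v\in\mathcal L}F_v(t_v)-\sum_{v\in\mathcal L}\ln\int q_ve^{\omega F_v}\ \ge\ c\,\omega\sigma\sqrt\varepsilon\,N. \tag{11}$$
Lemma 9 then bounds the integral in (10) by $\exp(-c\omega\sigma\sqrt\varepsilon N+o(N))$. Since $\varepsilon\ll\omega\ll\sigma$, this gives the required bound on $P_s$.

*Step 4: A telescoping identity.* Let $f(t)=\min(t_+,A)$ if $s>s^*$, and $f(t)=t_+$ if $s<s^*$. Put
$$\psi_v=\mathbb Ef(Z_v),\qquad a_v=\mathbb Ef'(Z_v)/\psi_v.$$
Passing from $v$ to $v+1$ changes only the mean of $g_v$, from $\delta$ to $-\delta$. The function $f*k$ inherits the derivative bounds in (1). So for light $v$, Taylor's formula gives
$$\ln(\psi_v/\psi_{v+1})=2\delta a_vy_v+O(K^2y_v^2).$$
For heavy $v$, this logarithm lies between $0$ and $\ln(1/p)$. As $\sum_{v\in\mathcal L}y_v^2\le4\theta\sqrt N$, every interval $I=[v_0,v_1]$ satisfies
$$\ln\frac{\psi_{v_0}}{\psi_{v_1+1}}=\frac{2\delta}R\sum_{v\in I\cap\mathcal L}a_vt_v+O(\varepsilon\sqrt N)+\Delta,\qquad0\le\Delta\le C|I\cap\mathcal H|. \tag{12}$$

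We next compare $Z_v$ with $r_v$. By (8), we have $|Y_v(y)-Y_v(X)|\le11\eta_1\sqrt N$, and also $\Pr[|\xi|>\eta_1\sqrt N]\le n^{-2}$. Lemma 6(a), applied to $x$, therefore gives
$$n^{-\varepsilon}r_v-n^{-2}\le\Pr[Z_v>1]\le\Pr[Z_v>0]\le n^\varepsilon(r_v+n^{-2}). \tag{13}$$
Applied to $y/\sqrt N$ and averaged over $\xi$, it gives $\Pr[Z_v>0]\le C(\Pr[Z_v>1]+n^{-2})$. Since $\psi_v\ge\Pr[Z_v>1]$, it follows that
$$a_v\le C\quad\text{whenever }r_v\ge n^{-3/2}. \tag{14}$$

Each $F_v$ below is constant outside an interval $I$ on which (14) holds. Inside $I$, it is an affine function of $f$ with a coefficient given by $a_v$. For light $v$, coupling the sign $g_v$ shows that $\rho_{v+1}/\rho_v$ lies between $e^{-2K|y_v|}$ and $e^{2K|y_v|}$. Hence $a_{v+1}/a_v$ lies between $e^{-4K|y_v|}$ and $e^{4K|y_v|}$. Thus Lemma 9 applies, with exceptions only next to heavy vertices and the endpoints of $I$.

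*Step 5: The case $s>s^*+\sigma L^2$.* Here $N\le Cs$ and $s_0=s'=s-o(N)$. Let $I=\{v\le s:r_v\ge n^{-1-\gamma}\}$, which is an initial interval, and put
$$F_v(t)=1-\mathbf 1_I(v)\,(a_v+1/A)\,f(t).$$

By (13) and $\psi_1\le A$, the left side of (12) is at most $(1+2\gamma)L$. By (8), the negative parts of the $t_v$ sum to at most $\varepsilon N$, and $\sum_{v\in\mathcal L}f(t_v)\le2N$. Using (12), (14) and $RL/(2\delta)=\sqrt{s's^*}$, we get
$$\sum_{v\in\mathcal L}F_v(t_v)\ge s'-(1+2\gamma)\sqrt{s's^*}-\frac{2N}A-C\varepsilon N\ge c\sigma N.$$

For $v\in I$, we have $a_v\int q_vf=\int_0^Aq_v$ and $\frac1A\int q_vf\ge\int_A^\infty q_v$. So $\int q_vF_v\le2e_v$ by (7). For $v\notin I$, (7) gives $\int q_vF_v\le n\Phi_v\le n^{-\gamma}+2e_v$.

Since $|F_v|\le CA$ and $\int q_v\le1$,
$$\ln\int q_ve^{\omega F_v}\le\int q_v(e^{\omega F_v}-1)\le\omega\int q_vF_v+CA^2\omega^2.$$
Summing over $v$ and using (8) proves (11).

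*Step 6: The case $s<s^*-\sigma L^2$.* Here $N\le CL^2$ and $s_0\le s^*-\sigma L^2$. Let $I=\{v\le s:n^{-1+2\gamma}\le r_v\le n^{-\gamma}\}$, and put
$$F_v(t)=\mathbf 1_I(v)\,(a_vt_+-1).$$

Recall that $r_1\ge\delta$, that $r_{v+1}\ge pr_v$, and that $r_{s+1}\le n^{-1+\gamma}$. Thus $I=[v_0,v_1]$ has $r_{v_0}\ge pn^{-\gamma}$ and $r_{v_1+1}<n^{-1+2\gamma}$. We also have $\psi_v\le3\sqrt N\Pr[Z_v>0]+n^{-2}$. So by (13), the left side of (12) is at least $(1-4\gamma)L$. Lemma 6(c) gives $|I\cap\mathcal H|\le\varepsilon L$. Therefore
$$\sum_{v\in\mathcal L}F_v(t_v)\ge(1-5\gamma)\sqrt{s_0s^*}-s_0\ge c\sigma\sqrt{s_0s^*}.$$

For $v\in I$, we have $\int q_vF_v=\int_0^\infty q_v-\int q_v\le0$. To control the exponential moment, note that (13) gives $\Pr[Y_v(y)>0]\le n^{-\gamma/2}$. Bound $\Pr[Y_v(y)>t-\xi]$ by Lemma 5 when $\xi\le t$, and by Lemma 6(a) when $\xi>t$. Averaging over $\xi$ yields
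$$\int_t^\infty q_v\le Ce^{-c\gamma t}\qquad(t\ge0).$$
With (14), this implies $\ln\int q_ve^{\omega F_v}\le C_\gamma\omega^2$. Since $s'\le\sqrt{s_0s^*}$ and $\sqrt{s_0s^*}\ge c\sqrt\varepsilon N$, inequality (11) follows. This completes the proof. ∎

Although the bipartisan set is tiny, it is not confined to the strongest alternatives.

**Corollary 1.** *Fix $\varepsilon\in(0,1)$. In the Condorcet random model, with high probability $BP(T)$ contains an alternative $v>n^{1-\varepsilon}$.*

*Proof.* Otherwise $BP(T)$ is also the bipartisan set of the first $\lfloor n^{1-\varepsilon}\rfloor$ alternatives. By Theorem 2, that set has size $((1-\varepsilon)^2+o(1))s^*$, while $BP(T)$ has size $(1+o(1))s^*$. ∎

## 5 Gap Model

In the *gap model* of Saile and Suksompong, $2p_{uv}-1=\delta(v-u)/(n-1)$. The next theorem covers a much wider class, in which the edge probabilities need only roughly follow a scale of weakness.

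**Theorem 3.** *In the general model, suppose that there are numbers $0\le a_1\le\dots\le a_n$ and a constant $C_0\ge1$ with*
$$2p_{uv}-1\ge a_v-C_0a_u\qquad\text{for all }u\ne v.$$
*Let $m\in[n]$ satisfy $a_m\le m^{-1/2}$. With high probability, $|BP(T)|\ge cm/L^2$ and every $v\in BP(T)$ satisfies $a_v\le CL^{3/2}m^{-1/2}$. Here $c$ and $C$ may depend on $C_0$.*

*Proof.* Since $a_v\le1+C_0$, both claims are trivial for $m\le CL^2$. Assume that $m$ is larger, and write $G=M+W$ with $M=\mathbb EG$. Let $x$ be the maximal lottery of $T$ or of some $T-v$. In the latter case, omit row $v$ in what follows. Each estimate below fails with probability $O(n^{-3})$.

Average the inequalities $(Gx)_u\le0$ over $u\le m$. By Hoeffding's inequality, all column averages of $W$ over these rows are $O(\sqrt{L/m})$. Hence
$$\mu:=\sum_ux_ua_u\le C\sqrt{L/m}.$$

Next, $(Wx)_u\le-(Mx)_u\le C_0m^{-1/2}$ for $u\le m$. Apply Lemma 2 with $d=\lfloor c_1m/L\rfloor$ samples, where $c_1$ is small, to the rows of $W$ and to $x/\|x\|$. This gives $\hat x$ with
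$$\|\hat x\|\ge\|x\|-CL/\sqrt m\qquad\text{and}\qquad(W\hat x)_u\le CL/\sqrt m\quad(u\le m).$$

For a fixed $\hat x$, the values $(W\hat x)_u$ outside its support are independent and centered. By a fourth-moment estimate, each exceeds $c\|\hat x\|$ with probability at least $c$. So one of them with $u\le m$ does so, except with probability $e^{-cm}$. There are at most $n^d\le e^{c_1m}$ choices of $\hat x$, and a union bound gives $\|x\|\le CL/\sqrt m$.

For $T$ itself, this gives $|BP(T)|\ge\|x\|^{-2}\ge cm/L^2$. For $T-v$, row $v$ is independent of $x^{-v}$, so Hoeffding's inequality gives
$$(Gx^{-v})_v\le C_0\mu-a_v+C\sqrt L\,\|x^{-v}\|\le CL^{3/2}m^{-1/2}-a_v.$$
Lemma 1 and a union bound over $v$ finish the proof. ∎

**Corollary 2.** *Fix $\alpha>0$. In the general model, suppose that for $u<v$ the quantity $2p_{uv}-1$ is within constant factors of $((v-u)/n)^\alpha$. Then with high probability,*
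$$|BP(T)|=n^{2\alpha/(2\alpha+1)+o(1)}.$$

*Proof.* Take $a_v=c'(v/n)^\alpha$ for a small constant $c'$, and $m=\lfloor n^{2\alpha/(2\alpha+1)}\rfloor$. For $v\ge2u$, we have $2p_{uv}-1\ge a_v$. For $v<2u$, both $a_v$ and $|2p_{uv}-1|$ are $O(a_u)$. So Theorem 3 applies. ∎

The case $\alpha=1$ gives size $n^{2/3+o(1)}$ in the gap model with $0<p<1/2$. It gives the same size in the Bradley–Terry model $p_{uv}=1/(1+e^{-\beta(v-u)/n})$ with fixed $\beta>0$.

## 6 Conclusion

The bipartisan set discards alternatives in every independent-edge model with probabilities bounded away from 0 and 1. A hierarchy among the alternatives makes it far more selective than the figure $n/2$ suggests, and in the Condorcet random model we have found its size asymptotically.

All of our results keep $p$ fixed. We have not determined the best constant in Theorem 1, or how fast $p$ may tend to zero before the bipartisan set can contain everything. For $p\to1/2$ with $n\delta^2\to\infty$, the heuristic of Section 4 suggests the size $\ln^2(n\delta^2)/(4\delta^2)$, which we leave as a conjecture.

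## A Appendix

### A.1 Proof of Lemma 4

(a) Suppose that a kernel vector $x$ is not spread. Round its coordinates independently and without bias to multiples of a small constant $\rho$. We have $\|\hat G\|_F^2\le n$, so Markov's inequality gives an outcome $\hat x$ with
$$\|\hat G\hat x\|\le\rho\sqrt n,\qquad\|\hat x-x\|\le\rho\sqrt n,\qquad|\operatorname{supp}\hat x|\le8c_0n/\rho.$$

For a fixed such $\hat x$, the values $(\hat G\hat x)_v$ outside its support are independent and have variance at least $V/4$. By the Paley–Zygmund inequality, each has modulus at least $c$ with probability at least $c$. So if $\rho$ is small, $\|\hat G\hat x\|\le\rho\sqrt n$ has probability at most $e^{-cn}$. For $c_0\ll\rho$, there are fewer than $e^{cn/2}$ possible vectors $\hat x$, and a union bound applies.

(b) Let $Q=(\kappa I+\hat G)^{-1}$ and $\tau=\frac1n\operatorname{tr}Q=\frac1n\sum_j\kappa/(\kappa^2+\lambda_j^2)$. The Schur complement formula gives $Q_{vv}=1/(\kappa+a^\top Sa)$. Here $a$ is row $v$ of $\hat G$ without its diagonal entry, and $S$ is the symmetric part of the corresponding inverse for $T-v$. The matrix $S$ is positive semidefinite, has norm at most $1/\kappa$, and is independent of $a$. By interlacing, $\operatorname{tr}S=n\tau+O(1/\kappa)$.

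Given $S$, the variable $\|S^{1/2}a\|$ has second moment at least $V\operatorname{tr}S/n$. It is a convex $(\kappa n)^{-1/2}$-Lipschitz function of independent signs, so its variance is $o(1)$. Hence $\mathbb E\tau\le\mathbb E[1/(\kappa+V\tau)]+o(1)$. By Lemma 3, $\tau$ is concentrated, so $\tau\le2/\sqrt V$ with the required probability. ∎

### A.2 Proof of Lemma 5

Call $u$ large if $|z_u|>b/\ell$, where $b=4\ln(1/p)$. There are at most $2\ell/b$ large coordinates, so each assignment of their signs has probability at least $e^{-\ell/2}$. Condition on one such assignment. Let $S$ be the remaining sum, let $t'$ be the shifted threshold, and write $F(u)=\Pr[S>u]$. Then $F(t')\le e^{-\ell/2}$.

Put $d=2b/\ell$. For $a>0$ and $u+a\le t'$, we claim that
$$F(t'+a+d)\,F(u)\le2F(t')\,F(u+a). \tag{15}$$
Take independent copies of the sum with $S>t'+a+d$ and $S'>u$. Outcomes with $S'>u+a$ have probability at most $F(t')F(u+a)$.

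In all other outcomes, $S-S'>a$. Swap the two sign sequences up to the first index at which the difference of their partial sums reaches $a$. That difference is less than $a+d$, so the new sums exceed $t'$ and $u+a$, respectively. The map is injective and preserves probability, which proves (15).

Take $a=30/\ell$. We may assume that $F(t')>0$, so $t'\le2$ and $F(t'-5)=1$. Among the $\lceil\ell/6\rceil$ steps of length $a$ leading up to $t'$, one has $F(u+a)\le F(u)/4$. Thus $F(t'+a+d)\le F(t')/2$. Iterate this and average over the signs of the large coordinates. ∎

### A.3 Proof of Lemma 6

**Part (a).** Let $\kappa=p/20$ and $m=\lceil CL\rceil$. With high probability, every column average of $G$ over the first $m$ rows is within $\delta\kappa$ of its mean. Averaging $(Gx)_u\le0$ over these rows gives
$$0\ge\delta(1-x([m]))-\delta x([m])-\delta\kappa,$$
so $x([m])\ge1/2-\kappa$.

Let $U=\{u:y_u\ge c_2/L\}$. If $c$ and $c_2$ are small, then $y(U)\ge1/2-2\kappa$ and $\sum_{u\notin U}|y_u|\le1/2+3\kappa$. The negative coordinates of $y$ have total modulus at most $c$. By Hoeffding's inequality,
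$$\sum_{u\notin U}g_uy_u\ge-\delta/2-5\kappa$$
except with probability $n^{-2}$. When this holds and $Y_j(y)\le c$, the coordinates $u\in U$ with $g_u=-1$ have total weight at least $(p-8\kappa)/2\ge p/4$.

Flipping such a sign raises $Y_j(y)$ by more than $c_2/L$ and multiplies the probability of the outcome by at least $p$. Averaging over $u\in U$ with weights $y_u/y(U)$ gives, for $t\le c$,
$$\Pr[Y_j(y)>t]\ge\frac{p^2}8\left(\Pr[t-c_2/L<Y_j(y)\le t]-n^{-2}\right).$$
Iterating proves (a).

**Part (b).** We show that for each fixed $\varepsilon>0$, with high probability,
$$\Pr[Y_j(x)>\varepsilon]\le L^3/j\qquad\text{for all }j\le n. \tag{16}$$
Together with (a), this implies (b).

By Lemma 2 and Markov's inequality, there is a sample $\hat x$ of size $O_\varepsilon(L)$ with $G\hat x\le\varepsilon/3$ and $\Pr[|Y_j(\hat x-x)|>\varepsilon/3]\le n^{-2}$ for all $j$. If (16) fails at $j$, then $j>L^3$ and $\Pr[Y_j(\hat x)>2\varepsilon/3]\ge L^3/(2j)$.

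For a fixed $\hat x$, the values $(G\hat x)_i$ with $i<j$ outside its support are independent and stochastically dominate $Y_j(\hat x)$. All of them are at most $\varepsilon/3$ with probability at most $e^{-L^3/4}$. There are only $e^{O_\varepsilon(L^2)}$ choices of $\hat x$ and $j$, so (16) follows.

**Part (c).** Choose $\gamma,\theta,\beta\gg\omega\gg\varepsilon\gg\alpha$. In this part, implied constants may depend on these parameters. Define
$$\ell_v=-\ln\left(\Pr[Y_v(x)>\varepsilon]+1/n\right).$$
By (16), $\ln v\le\ell_v+O(\ln L)$. Let $J$ be the set of alternatives in (c), and suppose that $|J|>\beta L$. Each $v\in J$ has $\ell_v\ge\gamma L-1$.

*A uniform estimate.* Consider vectors $z\in[0,1]^n$ whose entries are multiples of $L^{-2}$, and put
$$\operatorname{len}(z)=\sum_{v\in\operatorname{supp}z}\left(2\ln(v+1)+3\ln L\right).$$
Then $\sum_ze^{-\operatorname{len}(z)}\le2$. For $v\notin\operatorname{supp}z$, let $\pi_v(z)=\Pr[Y_v(z)\ge(Gz)_v]$.

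For fixed $z$, the $\pi_v(z)$ are independent functions of $T$, and $\pi_v(z)\le u$ has probability at most $u$. So the variable $E_v=(\ln(1/\pi_v(z))-(1+\alpha)\ln v)_+$ satisfies $\mathbb Ee^{E_v/2}\le1+v^{-1-\alpha}$. By Markov's inequality and a union bound, with high probability,
$$\sum_{v\notin\operatorname{supp}z}E_v\le2\operatorname{len}(z)+L\qquad\text{for all }z. \tag{17}$$

*Removing exceptional alternatives.* Let $U_0=\{v:\ell_v\le\sqrt L\}$. All its elements are at most $e^{2\sqrt L}$. Consider a set $U\supseteq U_0$ with
$$\sum_{v\in U\setminus U_0}\ell_v=O(L^{3/2}), \tag{18}$$
so that $|U\setminus U_0|=O(L)$. Let $x_U$ be the restriction of $x$ to $U$.

Replace the part of $x_U$ on $U_0$ by a sample of size $O(L)$ from Lemma 2, and round all entries down to multiples of $L^{-2}$. This gives a vector $z$ supported on $U$ with $\operatorname{len}(z)=O(L^{3/2})$ and
$$\|G(z-x_U)\|_\infty\le\varepsilon,\qquad\Pr[|Y_v(z-x_U)|>\varepsilon]\le n^{-2}\quad\text{for all }v.$$

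Call $v\notin U$ *exceptional* if $\pi_v(z)\le e^{-(1+2\alpha)\ell_v}$. Then $E_v\ge\alpha\ell_v/2$. By (17), the values $\ell_v$ of the exceptional alternatives sum to $O(L^{3/2})$, so adding them to $U$ preserves (18).

Start from $U_0$ and repeat this operation. Within $1/\varepsilon+1$ rounds, we reach a set $U$ whose exceptional alternatives have total weight at most $\varepsilon$ under $x$. Only $O(\sqrt L)$ members of $J$ lie in $U$ or are exceptional. Choose a set $J'$ of $\lceil\beta L/2\rceil$ other members, so that $x(J')\ge\theta\beta/2$.

*Payoffs of the remaining alternatives.* For $v\notin U$, let $b_v=(Gx_U)_v$ and $d_v=\mathbb EY_v(x-x_U)$. Suppose that for some real $\kappa$ and some $0\le\lambda\le\ell_v/2-1$,
$$\Pr[Y_v(x-x_U)\ge d_v+\kappa]\ge e^{-\lambda}.$$
By independence and the definition of $\ell_v$, we have $\Pr[Y_v(z)>2\varepsilon-d_v-\kappa]\le2e^{\lambda-\ell_v}$. If $b_v+d_v>3\varepsilon-\kappa+h$, then Lemma 5 gives $\pi_v(z)\le4e^{\lambda-\ell_v-ch\ell_v}$. Thus every nonexceptional $v$ satisfies
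$$b_v+d_v\le3\varepsilon-\kappa+h\qquad\text{whenever }ch\ell_v\ge\lambda+2\alpha\ell_v+2. \tag{19}$$

A variable in $[-1,1]$ exceeds its mean minus $\varepsilon$ with probability at least $\varepsilon/3$. So we may always take $\kappa=-\varepsilon$, $\lambda=O(1)$ and $h=\varepsilon$. This gives $b_v+d_v\le5\varepsilon$.

For $v\in J'$ we can do better. Increase $\Pr[g_u=1]$ by $\omega$ for every $u\in J'$. This raises the mean of $Y_v(x-x_U)$ by at least $\omega\theta\beta$, and the likelihood ratio has second moment at most $e^{C\omega^2L}$. By Cauchy–Schwarz, we may take $\kappa=\omega\theta\beta-\varepsilon$ and $\lambda=C\omega^2L+O(1)$. Since $\omega$ is small, (19) applies with $h=\omega\theta\beta/4$. This gives $b_v+d_v\le-\omega\theta\beta/2$.

Finally, skew-symmetry and $x_v(Gx)_v=0$ give
$$\sum_{v\notin U}x_vb_v=0,\qquad\sum_{v\notin U}x_vd_v=\delta\sum_{v\notin U}x_v^2\ge0.$$
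Since $|b_v+d_v|\le1$, we arrive at the contradiction
$$0\le\sum_{v\notin U}x_v(b_v+d_v)\le6\varepsilon-\omega\theta^2\beta^2/4<0.$$

**Part (d).** Let $M$ be a large integer. We first show that the coordinates $x_u\le M^{-1/2}/L$ have total weight $\mu\ge c$, with $c$ independent of $M$.

Let $j$ be the first index with $r_j\le n^{-1/3}$, so that $r_j\ge pn^{-1/3}$. Move the newcomer from $j$ to $n+1$. By (c), it passes at most $c_3L$ larger coordinates, where we choose $c_3$ so that $p^{c_3L}\ge n^{-1/12}$. Passing the small coordinates lowers its payoff by at most $2\mu$ under the natural coupling. So if $\mu$ is small, (a) and (b) give
$$n^{-2/3}\ge r_{n+1}\ge n^{-1/12}\left(cn^{-1/3-C\mu}-n^{-2}\right).$$
Hence $\mu\ge c$.

Put $h=\eta_0/\sqrt N$ with $\eta_0\ll1/M$. There is a set $D$ of these small coordinates with
$$\sum_{u\in D}x_u^2\le L^{-2},\qquad\sum_{u\in D}\min(x_u,h)^2\ge Mh^2.$$
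Indeed, if $M$ of them are at least $h$, take those $M$. Otherwise the ones below $h$ have total weight at least $c/2$. Their squares then sum to at least $c^2/(4N)\ge Mh^2$, and we take a minimal subset reaching $Mh^2$.

Let $S=\sum_{u\in D}g_ux_u$. The Kolmogorov–Rogozin inequality (Rogozin 1961) states that any interval of length $h$ contains $S$ with probability at most $Ch(\sum_{u\in D}\min(x_u,h)^2)^{-1/2}$. Therefore $\mathbb Ee^{-|t+S|/h}\le CM^{-1/2}$ for all $t$.

Let $a=C_1L$, where $C_1$ is four times the constant in (a). Then $a\le1/h$, and Hoeffding's lemma gives $\mathbb Ee^{a|S-\mathbb ES|}\le C$. Hence also $\mathbb Ee^{-|t+S|/h}\le Ce^{-a|t+\mathbb ES|}$. Taking the geometric mean of the two bounds and applying Jensen's inequality,
$$\mathbb Ee^{-|t+S|/h}\le CM^{-1/4}\,\mathbb Ee^{-a|t+S|/2}.$$
Average this over the independent variable $t=Y_j(x)-S$. By (a), we have $\mathbb Ee^{-a|Y_j(x)|/2}\le C(r_j+n^{-2})$. Taking $M$ large proves (d). ∎

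### A.4 Proof of Lemma 7

A fixed principal submatrix $G'$ is itself a Condorcet matrix of order $m$. Divide its index set into $d$ nearly equal intervals. Then $\mathbb EG'$ is the sum of a matrix of rank at most $d$ and a matrix of squared Frobenius norm $O(m^2/d)$. Let $m\to\infty$ and then $d\to\infty$. The rank and Hoffman–Wielandt inequalities show that the mean matrix does not affect the limiting spectral distribution.

By Wigner's theorem, the expected spectral distribution of $\mathrm iG'/\sqrt{Vm}$ therefore tends to the semicircle law on $[-2,2]$. Its second moment stays bounded. Under the semicircle law, the integral of $\frac12\ln(t^2+\kappa/V)$ tends to $-1/2$ as $\kappa\to0$.

By Lemma 3, for small $\kappa$ the stated bound fails with probability at most $e^{-c'm^2}$. Finally, $\sum_{m\ge\varepsilon L^2}n^me^{-c'm^2}\to0$. ∎

### A.5 Proof of Lemma 8

For $t\in[0,1]$, define a random matrix $G^t$ independently on each unordered pair $\{u,v\}$. With probability $1-t$, keep $G_{vu}=-G_{uv}$. With probability $t$, sample the two entries independently from their marginal laws. Put
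$$S_v=b_v+(G^ty)_v-tRy_v,\qquad\Pi=\prod_vk(S_v),\qquad Z(t)=\mathbb E\Pi,\qquad\ell_v=\frac{k'(S_v)}{k(S_v)}.$$

For a sign $g$ of variance $V$ and any functions $f_1,f_2$,
$$\mathbb Ef_1(g)\,\mathbb Ef_2(-g)-\mathbb E[f_1(g)f_2(-g)]=\frac V4\,(f_1(1)-f_1(-1))(f_2(1)-f_2(-1)).$$
By (1), the pair $\{u,v\}$ therefore contributes
$$Vy_uy_v\,\mathbb E[\ell_u\ell_v\Pi]+O\!\left(K^3|y_uy_v|(|y_u|+|y_v|)\right)Z(t)$$
to $Z'(t)$. Write $\Lambda=\sum_vy_v\ell_v$. The shifts $-tRy_v$ contribute $-R\,\mathbb E[\Lambda\Pi]$. Summing, and using $\sum_vy_v^2\ell_v^2\le K^2\|y\|_\infty\|y\|_1$,
$$Z'(t)\ge\mathbb E\left[\left(\tfrac V2\Lambda^2-R\Lambda\right)\Pi\right]-CK^3\|y\|_\infty\left(\|y\|_1^2+\|y\|_1\right)Z(t).$$
Since $\frac V2\Lambda^2-R\Lambda\ge-R^2/(2V)$, integrating $Z'/Z$ proves the lemma. ∎

### A.6 Proof of Lemma 9

Let $J=[-N^{0.1},N^{0.1}]$. At most $2N^{0.9}$ indices have $Ry_v\notin J$, and this set can be chosen in $e^{O(N^{0.9}\ln N)}$ ways. A density with $K'$-Lipschitz logarithm is bounded by $K'$. So integrating over these coordinates contributes at most another factor of the same size.

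Up to an additive constant, every $K'$-Lipschitz function on $J$ is within $N^{-0.05}$ of one of $e^{O(N^{0.15})}$ fixed piecewise linear functions. By the variation hypothesis, the indices split into $O(N^{0.65})$ intervals. On each interval, the functions $\ln h_v^y$ agree on $J$ up to additive constants and an error of $N^{-0.05}$.

Hence there is a family of $e^{O(N^{0.8})}$ sequences $(\hat h_v)$ of probability densities on $J$ with the following property. For every $y\in\mathcal Y$, some sequence in the family satisfies $h_v^y\le e^{O(N^{-0.05})}\hat h_v$ on $J$ for all $v$. For a fixed sequence, the product of the functions $R\hat h_v(Ry_v)$ over the remaining coordinates integrates to 1. Summing over all choices gives $e^{O(N^{0.95})}$. ∎
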